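\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[Perfect braces of large weight]{Perfect braces of large weight, Schur's theorem for skew braces and torsion in structure groups}
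\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 16T25; Secondary: 20F05, 55M20}
\keywords{Yang--Baxter equation, skew brace, weight, Wiegold problem, Borsuk--Ulam theorem, Schur theorem, structure group}

\begin{document}

\begin{abstract}
Jespers, Kubat, Van Antwerpen and Vendramin proved that a perfect Artinian skew left brace of finite weight has weight one. We extend this result by bounding the weight in terms of the dimension of a space of maximal ideals. We then show that in general only the trivial bound survives: for every $n\geq2$ there is a perfect left brace that is generated by $n$ elements and has weight $n$. There is also a Noetherian perfect left brace of weight $n$. Furthermore, we find the sharp bound in Schur's theorem for skew left braces, show that Baer's theorem fails for left braces, and determine the finite subgroups of the structure group of a solution of the Yang--Baxter equation up to conjugacy.
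\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The weight of a group is the least number of elements whose normal closure is the whole group. It was studied by Baer \cite{Baer} and Kutzko \cite{Kutzko}, and it is difficult to bound from below when the abelianization gives no information. Finite perfect groups have weight one, and in 1976 Wiegold asked whether the same holds for all finitely generated perfect groups. Monod, Ozawa and Thom \cite{MOT} posed a version of the question for rings. Wiegold's problem was recently solved by Chen and Lodha \cite{CL}, who found finitely presented perfect groups of weight at least two. We know of no finitely generated perfect group whose weight has been shown to exceed two.

Left braces combine features of groups and of radical rings. Rump \cite{Rump} introduced them to study the involutive set-theoretic solutions of the Yang--Baxter equation (YBE) considered in \cite{ESS,GIVdB}. The skew left braces of Guarnieri and Vendramin \cite{GV} play the same role for non-involutive solutions.

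In \cite{JKVV}, Jespers, Kubat, Van Antwerpen and Vendramin defined the weight $\omega(A)$ of a skew left brace $A$ as its minimal number of generators as an ideal. For $A$ of finite weight they proved that $\omega(A)=1$ if $A$ is perfect and Artinian. More generally, $\omega(A)=\omega(A/A^{(2)})$ if the ideals contained in $A^{(2)}$ satisfy the descending chain condition. Some hypothesis is needed here, because a group with the opposite operation as addition is a skew left brace, and so the groups of \cite{CL} give perfect skew left braces of weight at least two. These examples have a perfect additive group. They say nothing about left braces, nor about larger weights.

Our main result settles both points. A left brace generated by $n$ elements has weight at most $n$, and we prove that \emph{for every $n\geq 2$ there is a perfect left brace generated by $n$ elements whose weight is exactly $n$}. Thus Wiegold's question has a negative answer for left braces, by the largest possible margin. We also show that the Artinian condition cannot be replaced by the Noetherian one. In the positive direction, we extend both theorems of \cite{JKVV} to a bound in terms of the dimension of a space of maximal ideals. Those theorems lie in the zero-dimensional case.

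The paper \cite{JKVV} contains two further theorems that we sharpen. The first is an analog of Schur's theorem: if $A/\Ann(A)$ has finite order $t$, then the derived ideal of $A$ is finite. Write $t=p^m$, where $p$ is the least prime divisor of $t$ and $m$ is real. Ballester-Bolinches, Esteban-Romero, Kurdachenko and P\'erez-Altarriba \cite{BEKP} bounded the order of the derived ideal by $t^{2m-1}$. They also proved an analog of Baer's theorem under an additional hypothesis, and asked whether it can be dropped. We obtain the sharp bound $t^{(3m-1)/2}$ and answer their question in the negative. The second theorem decides when the structure group of a finite solution is torsion-free. We describe all the finite subgroups of the structure group up to conjugacy, for finite and infinite solutions.

Section~\ref{sec:prel} fixes the notation. The upper bound for the weight is Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. In Section~\ref{sec:large} we construct the perfect left braces of weight $n$; see Theorems~\ref{thm:main} and~\ref{thm:noeth}. Section~\ref{sec:schur} contains the results on the theorems of Schur and Baer, namely Theorem~\ref{thm:schur} and Proposition~\ref{pro:baer}. Finite subgroups of structure groups are treated in Section~\ref{sec:torsion}, see Theorem~\ref{thm:torsion}.

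\section{Preliminaries}\label{sec:prel}

We follow the conventions of \cite{JKVV}. A skew left brace is a set $A$ with two group operations $+$ and $\circ$ such that every map $\lambda_a\colon b\mapsto -a+a\circ b$ is an automorphism of $(A,+)$. Then $\lambda\colon(A,\circ)\to\Aut(A,+)$ is a homomorphism. If $(A,+)$ is abelian, $A$ is a left brace. We write $a'$ for the inverse of $a$ in $(A,\circ)$, and we put
\[a*b=\lambda_a(b)-b,\qquad [a,b]_\circ=a\circ b\circ a'\circ b'.\]

A subbrace is a subset that is a subgroup for both operations. A set \emph{generates $A$ as a brace} if it lies in no proper subbrace. An ideal is a $\lambda$-invariant subbrace that is normal in both groups; ideals are exactly the kernels of homomorphisms. The weight $\omega(A)$ is the least number of elements that lie in no proper ideal, with the convention $\omega(0)=1$. If $\omega(A)$ is finite then, by Zorn's lemma, every proper ideal lies in a maximal one. The terms Artinian and Noetherian refer to chains of ideals.

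The elements $a*b$ additively generate an ideal $A^{(2)}$, and $A$ is perfect if $A=A^{(2)}$. The two operations agree on $A/A^{(2)}$, that is, this quotient is trivial. Hence in a left brace $A^{(2)}$ contains all the commutators $[a,b]_\circ$. The derived ideal is
\[\Gamma_2(A)=A^{(2)}+[A,A]_+,\]
where $[A,A]_+$ is the commutator subgroup of $(A,+)$. It is the least ideal whose quotient is a trivial left brace. The annihilator $\Ann(A)$ is the ideal of all $a$ such that $a*b=b*a=0$ and $a+b=b+a$ for every $b\in A$.

We shall use a special case of the asymmetric product of Catino, Colazzo and Stefanelli \cite{CCS}. Let $V$ and $S$ be abelian groups and $\alpha\colon S\to\Aut(V)$ a homomorphism. Let $b\colon V\times V\to S$ be a symmetric biadditive map with $b(\alpha_\sigma v,\alpha_\sigma w)=b(v,w)$. The operations
\begin{align*}
(v,\sigma)+(w,\tau)&=(v+w,\sigma+\tau+b(v,w)),\\
(v,\sigma)\circ(w,\tau)&=(v+\alpha_\sigma w,\sigma+\tau)
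\end{align*}
make $V\times S$ a left brace $V\rtimes_\circ S$, with $\lambda_{(v,\sigma)}(w,\tau)=(\alpha_\sigma w,\tau-b(v,\alpha_\sigma w))$. Direct computation gives
\begin{align}
[(v,\sigma),(w,\tau)]_\circ&=((\alpha_\sigma-1)w-(\alpha_\tau-1)v,\,0),\label{eq:comm}\\
(v,0)*(w,0)&=(0,-b(v,w)).\label{eq:star}
\end{align}

Finally, by a solution we mean a bijective non-degenerate set-theoretic solution $(X,r)$ of the YBE, written $r(x,y)=(\sigma_x(y),\tau_y(x))$. The set $X$ may be infinite. The structure group
\[G(X,r)=\langle X\mid x\circ y=\sigma_x(y)\circ\tau_y(x)\rangle\]
is the multiplicative group of a skew left brace \cite{GV,LYZ,Soloviev} whose additive group is
\begin{equation}\label{eq:add}
\langle X\mid x+\sigma_x(y)=\sigma_x(y)+\sigma_{\sigma_x(y)}(\tau_y(x))\rangle.
\end{equation}
The canonical map $\iota\colon X\to G(X,r)$ satisfies $\lambda_{\iota(x)}(\iota(y))=\iota(\sigma_x(y))$.

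\section{The weight and the maximal ideals of a skew brace}\label{sec:upper}

Let $A$ be a skew left brace and let $I\subseteq\Gamma_2(A)$ be an ideal. Denote by $\Max_I(A)$ the set of maximal ideals of $A$ that do not contain $I$.

\begin{lem}\label{lem:crt}
\leavevmode
\begin{enumerate}
\item If $M\in\Max_I(A)$ contains the intersection of two ideals, then it contains one of them.
\item If $M_1,\dots,M_k\in\Max_I(A)$ are distinct, then the natural map from $I$ to $A/M_1\times\dots\times A/M_k$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $J\cap L\subseteq M$ but $J,L\nsubseteq M$. Then both $J$ and $L$ map onto $A/M$. For $a\in J$ and $c\in L$, the elements $a*c$ and $a+c-a-c$ lie in $J\cap L$. Hence $A/M$ is a trivial left brace and $I\subseteq\Gamma_2(A)\subseteq M$, a contradiction. This proves (1).

By (1), the ideal $I\cap\bigcap_{l\neq j}M_l$ is not contained in $M_j$. So it maps onto $A/M_j$ and to zero in the other factors, and (2) follows.
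\end{proof}

By Lemma~\ref{lem:crt}(1), the sets $Z(J)=\{M\in\Max_I(A):J\subseteq M\}$, for $J$ an ideal of $A$, are the closed sets of a topology on $\Max_I(A)$. As usual, a space is Noetherian if its closed sets satisfy the descending chain condition. Its dimension is the supremum of the lengths of chains of non-empty irreducible closed sets.

The next result adapts the argument of Forster and Swan \cite{Forster,Swan67} on generators of modules.

\begin{thm}\label{thm:upper}
Let $A$ be a skew left brace of finite weight and let $I\subseteq\Gamma_2(A)$ be an ideal. If $\Max_I(A)$ is a Noetherian space of dimension at most $d$, where $d\geq0$, then
\[\omega(A/I)\leq\omega(A)\leq\max\{\omega(A/I),d+1\}.\]
\end{thm}

\begin{proof}
The first inequality is clear. Let $n=\max\{\omega(A/I),d+1\}$ and choose $a_1,\dots,a_n\in A$ whose images generate $A/I$ as an ideal. We shall change $a_1,\dots,a_{d+1}$ by elements of $I$ so that the closed set
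\[Z_k=\{M\in\Max_I(A):a_1,\dots,a_k\in M\}\]
is empty or has dimension at most $d-k$, for $0\leq k\leq d+1$.

This holds for $k=0$. Suppose that it holds for $k-1$. Choose a finite subset of $Z_{k-1}$ that meets each of its finitely many irreducible components. By Lemma~\ref{lem:crt}(2), after adding an element of $I$ to $a_k$ we may assume that $a_k$ lies in no ideal of this finite set. Then $Z_k$ contains no component of $Z_{k-1}$, so it is empty or has dimension at most $d-k$.

Thus $Z_{d+1}=\emptyset$, and no member of $\Max_I(A)$ contains all of $a_1,\dots,a_n$. Neither does a maximal ideal containing $I$, as the images of the $a_k$ in $A/I$ have not changed. Since $\omega(A)$ is finite, $a_1,\dots,a_n$ lie in no proper ideal.
\end{proof}

\begin{cor}\label{cor:finite}
Let $A$ be a skew left brace of finite weight and let $I\subseteq\Gamma_2(A)$ be an ideal.
\begin{enumerate}
\item If $\Max_I(A)$ is finite then $\omega(A)=\omega(A/I)$. This applies if the ideals of $A$ contained in $I$ satisfy the descending chain condition.
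\item If $A/J$ is Artinian for all ideals $J\neq0$ then $\omega(A)\leq\max\{\omega(A/I),2\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Points of $\Max_I(A)$ are closed, so if this space is finite we may take $d=0$. If it contains distinct points $M_1,M_2,\dots$, then the chain $I\cap M_1\cap\dots\cap M_k$ is strictly descending by Lemma~\ref{lem:crt}(1). This proves (1). In (2), the same argument applied to $A/J$ shows that every proper closed set $Z(J)$ is finite. So we may take $d=1$.
\end{proof}

For $I=A^{(2)}$, the first part contains \cite[Theorems 4.4 and 4.5]{JKVV}. For groups it goes back to Kutzko \cite{Kutzko}; see also Rhemtulla's refinement \cite{Rhemtulla}.

\section{Perfect braces of large weight}\label{sec:large}

We now construct a left brace of functions on a product of spheres, in which any $n-1$ elements have a common zero. Asymmetric products were used to produce finite simple left braces in \cite{BCJO}, and our braces are perfect for a similar reason: $V$ is recovered from the action $\alpha$, and $S$ from the form $b$. Topological lower bounds for numbers of generators go back to Swan \cite{Swan62}. Howie \cite{Howie} used an equivariant argument to show that a free product of three non-trivial cyclic groups has weight greater than one.

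Fix $n\geq2$. The indices $j,k,l$ run from $1$ to $n$, and $\ii=\sqrt{-1}$. Let $Y$ be the set of pairs $(s,z)$, with $s\in\R^n$ and $z=(z_{jk})$ a complex $n\times n$ matrix, such that
\[\sum_l s_l^2=1,\qquad \sum_k|z_{jk}|^2=1\quad\text{and}\quad z_{jn}\in\R\quad\text{for all }j.\]
It is the product of a sphere of dimension $n-1$ and $n$ spheres of dimension $2n-2$. Hence $Y$ is a compact real analytic manifold of dimension $(n-1)(2n+1)$.

Let $K=\langle\varepsilon_0,\varepsilon_1,\dots,\varepsilon_n\rangle\cong C_2^{n+1}$. It acts as follows.
\begin{itemize}
\item On $Y$: $\varepsilon_0(s,z)=(-s,\bar z)$, and $\varepsilon_j$ changes the sign of the $j$th row of $z$. This action is free.
\item On $\C^n$: $\varepsilon_0$ is complex conjugation, and $\varepsilon_j$ changes the sign of the $j$th coordinate.
\item On $\R$: $\varepsilon_0$ acts as $-1$, and $\varepsilon_1,\dots,\varepsilon_n$ act trivially.
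\end{itemize}
Let $V$ and $S$ be the additive groups of $K$-equivariant real analytic maps $Y\to\C^n$ and $Y\to\R$, respectively. The $k$th column $t_k$ of $z$ belongs to $V$, and the coordinate $s_k$ belongs to $S$. Put
\[x_k=(t_k,s_k)\in V\times S.\]

The following lemma is of Borsuk--Ulam type, and its proof is the usual parity argument (compare \cite{Ramos}).

\begin{lem}\label{lem:BU}
Any $n-1$ elements of $V\times S$ have a common zero in $Y$.
\end{lem}

\begin{proof}
An $(n-1)$-tuple of elements of $V\times S$ is a smooth section of the real vector bundle
\[\bigl(Y\times(\C^n\times\R)^{n-1}\bigr)/K\to Y/K.\]
The rank of this bundle is $(n-1)(2n+1)$, which is the dimension of the closed manifold $Y/K$. Therefore all sections transverse to the zero section have the same number of zeros modulo $2$. A section without zeros is transverse, so it suffices to find a transverse section with exactly one zero.

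Take $(x_1,\dots,x_{n-1})$. Its zeros in $Y$ are given by $s_k=z_{jk}=0$ for $k<n$, which forces $s_n=\pm1$ and $z_{jn}=\pm1$ for all $j$. These $2^{n+1}$ points form a single $K$-orbit. Near each of them, the functions $s_k$ and the real and imaginary parts of the $z_{jk}$, for $k<n$, are local coordinates on $Y$. So the section is transverse.
\end{proof}

Next we define the brace structure. For a unit vector $s\in\R^n$ consider
\[F(s,\mu)=\sum_l(2-2\cos(\mu s_l)),\qquad 0\leq\mu\leq\pi.\]
We have $\partial F/\partial\mu=\sum_l2s_l\sin(\mu s_l)>0$ for $0<\mu<\pi$. Moreover $F(s,0)=0$ and $F(s,\pi)=\sum_l4\sin^2(\pi s_l/2)\geq4$. So for $0<h<4$ there is a unique $\mu(s,h)\in(0,\pi)$ with
\begin{equation}\label{eq:mu}
F(s,\mu(s,h))=h.
\end{equation}
This function is even in $s$, and it is real analytic by the implicit function theorem. Put
\[\mu_j=\mu(s,1/j),\qquad c_j=\prod_{k\neq j}(1-k/j).\]
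Thus $\mu_j$ is a positive $K$-invariant analytic function on $Y$, and $c_j$ is a non-zero rational number. For $\sigma\in S$ and $v,w\in V$, with coordinates $v_j$ and $w_j$, define
\[(\alpha_\sigma v)_j=\exp(\ii\mu_j\sigma)\,v_j,\qquad b(v,w)=\sum_j c_j^{-1}s_j\re(v_j\overline{w_j}).\]
Checking on the generators of $K$ shows that $\alpha_\sigma v\in V$ and $b(v,w)\in S$. The map $b$ is symmetric, biadditive and $\alpha$-invariant. We obtain a left brace
\[\cA_n=V\rtimes_\circ S.\]
Both of its groups are extensions of one torsion-free abelian group by another. In particular they are torsion-free, and $(\cA_n,\circ)$ is metabelian.

\begin{pro}\label{pro:lower}
Every subbrace $B$ of $\cA_n$ containing $x_1,\dots,x_n$ has weight at least $n$.
\end{pro}

\begin{proof}
The operations of $\cA_n$ are defined pointwise. So evaluation at a point $y\in Y$ is a homomorphism from $B$ to an asymmetric product $\C^n\rtimes_\circ\R$. Its kernel is a proper ideal of $B$, because $s_k(y)\neq0$ for some $k$. By Lemma~\ref{lem:BU}, any $n-1$ elements of $B$ lie in one of these kernels.
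\end{proof}

Let $e_j\in\End(V)$ be the projection onto the $j$th coordinate. Let $R$ be the commutative subring of $\End(V)$ generated by $\alpha_{s_1}^{\pm1},\dots,\alpha_{s_n}^{\pm1}$. The point of the next lemma is that $R$ involves only integer coefficients.

\begin{lem}\label{lem:id}
We have $c_je_j\in R$ for all $j$, and there exist $\rho_1,\dots,\rho_n\in R$ such that
\begin{equation}\label{eq:one}
\sum_l\rho_l(\alpha_{s_l}-1)=1.
\end{equation}
Furthermore,
\begin{equation}\label{eq:s}
s_j=\sum_k b(c_je_jt_k,t_k).
\end{equation}
\end{lem}

\begin{proof}
Consider
\[\theta=\sum_l(2-\alpha_{s_l}-\alpha_{s_l}^{-1})=\sum_l(\alpha_{s_l}^{-1}-1)(\alpha_{s_l}-1)\in R.\]
It multiplies the $j$th coordinate by $F(s,\mu_j)=1/j$. Hence $\prod_{k\neq j}(1-k\theta)=c_je_j$ and $\prod_k(1-k\theta)=0$. The last equality shows that $1\in R\theta$, which gives \eqref{eq:one}. The right side of \eqref{eq:s} equals $s_j\sum_k|z_{jk}|^2=s_j$.
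\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For every $n\geq2$ there exists a perfect left brace that is generated as a brace by $n$ elements and has weight $n$. It can be chosen with torsion-free additive group and torsion-free metabelian multiplicative group.
\end{thm}

\begin{proof}
Let $B$ be the subbrace of $\cA_n$ generated by $x_1,\dots,x_n$. Then $\omega(B)=n$ by Proposition~\ref{pro:lower}. It remains to prove that $B$ is perfect. Put
\[W=\{v:(v,\sigma)\in B\text{ for some }\sigma\in S\},\qquad W_0=\{v:(v,0)\in B\}.\]
These are subgroups of $V$, being a homomorphic image of $(B,+)$ and a copy of a subgroup of $(B,\circ)$, respectively. If $(v,\sigma)\in B$, then both are invariant under $\alpha_\sigma^{\pm1}$. For $W$ this follows by applying $\lambda_{(v,\sigma)}^{\pm1}$, and for $W_0$ by conjugating in $(B,\circ)$. In particular, $W$ and $W_0$ are $R$-modules.

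We claim that $W=W_0$. Let $(v,\sigma)\in B$. Applying \eqref{eq:comm} to $(v,\sigma)$ and $x_l$ gives
\[(\alpha_{s_l}-1)v\equiv(\alpha_\sigma-1)t_l\pmod{W_0}.\]
Multiply by $\rho_l$ and sum over $l$. With $u=\sum_l\rho_lt_l\in W$, equation \eqref{eq:one} yields
\begin{equation}\label{eq:inner}
v\equiv(\alpha_\sigma-1)u\pmod{W_0}\qquad\text{for all }(v,\sigma)\in B.
\end{equation}
Since $-u\in W$, there is $\tau\in S$ with $(-u,\tau)\in B$. For this element \eqref{eq:inner} says that $\alpha_\tau u\in W_0$, and so $u\in W_0$. Now \eqref{eq:inner} proves the claim.

Since $x_k=(t_k,0)\circ(0,s_k)$, it follows that $(t_k,0)$ and $(0,s_k)$ belong to $B$ for all $k$. By \eqref{eq:comm} and \eqref{eq:one}, the element $(t_k,0)$ is the product in $(B,\circ)$ of the commutators
\[[(0,s_l),(\rho_lt_k,0)]_\circ=((\alpha_{s_l}-1)\rho_lt_k,0),\qquad 1\leq l\leq n.\]
Hence $(t_k,0)\in B^{(2)}$. Next, $c_je_jt_k\in W_0$ by Lemma~\ref{lem:id}. So \eqref{eq:star} and \eqref{eq:s} give
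\[(0,-s_j)=\sum_k(c_je_jt_k,0)*(t_k,0)\in B^{(2)}.\]
Therefore the subbrace $B^{(2)}$ contains $x_1,\dots,x_n$, and $B=B^{(2)}$.
\end{proof}

\begin{cor}\label{cor:fp}
Let $n\geq2$.
\begin{enumerate}
\item There is a perfect left brace of weight $n$ that has a presentation with $n$ generators and $n$ relations.
\item For each $m$ with $1\leq m\leq n$ there is a left brace $A$, finitely generated as a brace, such that $\omega(A/A^{(2)})=m$ and $\omega(A)=n$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $B$ be as above and let $\Phi$ be the free left brace on $\xi_1,\dots,\xi_n$. The homomorphism $\xi_k\mapsto x_k$ maps $\Phi^{(2)}$ onto $B^{(2)}=B$. Choose $w_k\in\Phi^{(2)}$ with image $x_k$. The quotient of $\Phi$ by the relations $\xi_k=w_k$ is perfect and maps onto $B$. This proves (1).

For (2), let $A=B\times\Z^m$, where $\Z^m$ is a trivial left brace. Then $A/A^{(2)}\cong\Z^m$ and $\omega(A)\geq n$. Let $g_1,\dots,g_n$ generate $\Z^m$. The ideal generated by the elements $(x_k,g_k)$ projects onto $B$. It therefore contains $(x*y,0)$ for all $x,y\in B$. So it contains $B\times0$, and it equals $A$.
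\end{proof}

\begin{rem}
No such example is two-sided, that is, comes from a radical ring. Indeed, right ideals of a radical ring are subbraces. So a radical ring that is finitely generated as a brace is finitely generated as a right ideal. If it is also perfect, it is zero by Nakayama's lemma.
\end{rem}

Our next result shows that the bound in Theorem~\ref{thm:upper} has to depend on $d$, even for Noetherian left braces. We use two classical facts about a compact real analytic manifold. Its ring of real analytic functions is Noetherian \cite{Frisch}, and the zero set of such a function has finitely many connected components \cite[\S2]{BM}.

\begin{thm}\label{thm:noeth}
The left brace $\cA_n$ is perfect and Noetherian, and it has weight $n$.
\end{thm}

\begin{proof}
Let $\cO$ be the Noetherian ring of real-valued analytic functions on $Y/K$. Then $V$ and $S$ are $\cO$-modules and $b$ is $\cO$-bilinear. The module $S$ is generated by the $s_l$, since $\sigma=\sum_l(\sigma s_l)s_l$. For $v\in V$ we have
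\[e_jv=\sum_k(v_j\overline{z_{jk}})\,e_jt_k,\]
and $v_j\overline{z_{jk}}$ has real part in $\cO$ and imaginary part in $S$. So $V$ is generated by the elements $e_jt_k$ and $\ii s_le_jt_k$, and it is a Noetherian $\cO$-module.

By \eqref{eq:s}, the values of $b$ additively generate $S$. Together with \eqref{eq:comm}, \eqref{eq:one} and \eqref{eq:star}, this shows that $\cA_n$ is perfect. It also shows that an ideal containing all $(0,s_l)$ contains $V\times0$, hence $0\times S$, and so equals $\cA_n$. Thus $\omega(\cA_n)=n$ by Proposition~\ref{pro:lower}.

Let $\tilde R$ be the subring of $\End(V)$ generated by all the $\alpha_\sigma$. We claim that $\cO e_j\subseteq\tilde R$. Let $h\in\cO$ take values in $(0,4)$ and put $g=\mu(s,h)/\mu_j\in\cO$. By \eqref{eq:mu}, the operator $\sum_l(2-\alpha_{gs_l}-\alpha_{-gs_l})$ multiplies the $j$th coordinate by $h$. Multiplying it by $c_je_j\in R$, we get $c_jhe_j\in\tilde R$. Since $Y$ is compact, such functions $h$ generate the additive group $\cO=c_j\cO$. The claim follows.

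Let $I$ be an ideal of $\cA_n$, and put
\[V_I=\{v:(v,0)\in I\},\qquad S_I=\{\sigma:(0,\sigma)\in I\}.\]
Since $I$ is normal in $(\cA_n,\circ)$, the group $V_I$ is an $\tilde R$-module. So it is an $\cO$-submodule of $V$, stable under every $e_j$. If $(v,\sigma)\in I$ then $(\alpha_{s_l}-1)v\in V_I$ for all $l$ by \eqref{eq:comm}, and hence $v\in V_I$ by \eqref{eq:one}. Therefore $I=V_I\times S_I$.

In an ascending chain of ideals, $V_I$ is eventually equal to a fixed module $W$. Let $C$ be the subgroup of $S$ generated by $b(W,V)$, which is an $\cO$-submodule. Let
\[U=\{\sigma\in S:(\alpha_\sigma-1)V\subseteq W\},\]
which is a subgroup of $S$. If $V_I=W$ then $C\subseteq S_I\subseteq U$, by \eqref{eq:star} and \eqref{eq:comm}. So it suffices to prove that the abelian group $U/C$ is finitely generated.

Consider the ideal $J_j=\{f\in\cO:fe_jV\subseteq W\}$ of $\cO$. Let $f_j$ be the sum of the squares of a finite set of generators of $J_j$. The zero set $Y_j\subseteq Y$ of $f_j$ is the common zero set of $J_j$. If $\sigma\in U$ then $e_j(2-\alpha_\sigma-\alpha_{-\sigma})V\subseteq W$, that is, $2-2\cos(\mu_j\sigma)\in J_j$. Hence $\mu_j\sigma/2\pi$ is a continuous integer-valued function on $Y_j$. As each $Y_j$ has finitely many components, these restrictions define a homomorphism from $U$ to a finitely generated abelian group. We finish by showing that its kernel lies in $C$.

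Let $\sigma\in U$ vanish on every $Y_j$. The function $g_j=\sin(\mu_j\sigma)/\sigma$ extends to an element of $\cO$, and it equals $\mu_j>0$ on $Y_j$. Since
\[e_j(\alpha_\sigma-\alpha_{-\sigma})=2g_j\,\ii\sigma e_j,\]
multiplication by $g_j$ maps $\ii\sigma e_jV$ into $W$. So does multiplication by $f_j$, because $\ii\sigma e_jV\subseteq e_jV$. But $g_j^2+f_j$ has no zeros, so it is a unit of $\cO$. Hence $\ii\sigma e_jV\subseteq W$, and therefore
\[s_j^2\sigma=c_j\sum_kb(\ii\sigma e_jt_k,\ii s_jt_k)\in C.\]
Summing over $j$ gives $\sigma\in C$.
\end{proof}

\section{The theorems of Schur and Baer}\label{sec:schur}

By \cite[Theorem 5.4]{JKVV}, the ideal $\Gamma_2(A)$ is finite whenever $A/\Ann(A)$ is finite. For groups, Wiegold \cite{Wiegold} proved the following quantitative result. If the center of $N$ has finite index $t>1$ and $p$ is the least prime divisor of $t$, then $|[N,N]|\leq t^{(\log_pt-1)/2}$. In \cite[Theorem C]{BEKP} this is applied to the semidirect product of $(A,+)$ and $\lambda(A)$. Treating the two factors separately gives the sharp bound.

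We need a simple family of examples. Let $E$ and $Z$ be abelian groups and let $\beta,\gamma\colon E\times E\to Z$ be biadditive. The operations
\begin{align*}
(x,z)+(y,w)&=(x+y,z+w+\beta(x,y)),\\
(x,z)\circ(y,w)&=(x+y,z+w+\beta(x,y)+\gamma(x,y))
\end{align*}
make $E\times Z$ a skew left brace $E(\beta,\gamma)$, with $\lambda_{(x,z)}(y,w)=(y,w+\gamma(x,y))$.

\begin{thm}\label{thm:schur}
Let $A$ be a skew left brace such that $A/\Ann(A)$ has finite order $t>1$. Let $p$ be the least prime divisor of $t$, and let $m=\log_pt$. Then
\[|\Gamma_2(A)|\leq t^{(3m-1)/2}.\]
If $A$ is a left brace then $|\Gamma_2(A)|\leq t^m$. Both bounds are attained for every prime power $t$.
\end{thm}

\begin{proof}
The index of the center of $(A,+)$ divides $t$, so $|[A,A]_+|\leq t^{(m-1)/2}$ by Wiegold's bound. The order of $\lambda(A)$ also divides $t$. Hence this group is generated by elements $g_1,\dots,g_k$ with $k\leq m$. It acts on the abelian group $L=(A,+)/[A,A]_+$, and
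\[\Gamma_2(A)/[A,A]_+=\sum_{g\in\lambda(A)}(g-1)L=(g_1-1)L+\dots+(g_k-1)L.\]
Each $g_j-1$ vanishes on the image of $\Ann(A)$, which has index at most $t$ in $L$. So the right side has order at most $t^m$, and both bounds follow.

Now let $t=p^m$ with $m$ an integer, and let $E=\F_p^m$. Let $Z$ be the $\F_p$-space with basis $u_{jk}$ for $1\leq j<k\leq m$ and $w_{jk}$ for $1\leq j,k\leq m$. Put
\[\beta(x,y)=\sum_{j<k}x_jy_ku_{jk},\qquad\gamma(x,y)=\sum_{j,k}x_jy_kw_{jk}.\]
In $A=E(\beta,\gamma)$ we have $\Ann(A)=0\times Z$, which has index $t$. The additive commutators span the $u_{jk}$ and the products $a*b$ span the $w_{jk}$. So $\Gamma_2(A)=0\times Z$ has order $p^{m(m-1)/2+m^2}=t^{(3m-1)/2}$. Omitting the $u_{jk}$ and taking $\beta=0$ gives a left brace with $|\Gamma_2(A)|=t^m$.
\end{proof}

The central series of a skew left brace were defined in \cite{BJ}. The upper one is given by $\Ann_1(A)=\Ann(A)$ and $\Ann_{n+1}(A)/\Ann_n(A)=\Ann(A/\Ann_n(A))$. For the lower one, $\Gamma_1(A)=A$ and $\Gamma_{n+1}(A)$ is the ideal generated by $\Gamma_n(A)*A$, $A*\Gamma_n(A)$ and $[\Gamma_n(A),A]_+$.

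The analog of Baer's theorem would say that $\Gamma_{n+1}(A)$ is finite whenever $A/\Ann_n(A)$ is finite. This is proved in \cite[Theorem B]{BEKP} when $\Gamma_2(A)\subseteq\ker\lambda$, and the general case is left open there. We show that it fails for every $n\geq2$.

If $Q$ is a left brace and $N$ is a $(Q,\circ)$-module, the semidirect product $N\rtimes Q$ is the left brace with componentwise addition and $(u,g)\circ(v,h)=(u+gv,g\circ h)$. Such products were used in \cite[\S3]{CSV} to study the socle of perfect braces.

\begin{pro}\label{pro:baer}
There is a left brace $A$ such that $A/\Ann_2(A)$ is finite and $\Gamma_n(A)$ is infinite for all $n$.
\end{pro}

\begin{proof}
Let $Q$ be a finite simple left brace that is not trivial \cite{Bachiller}. Then $Q$ is perfect. The multiplicative group of a finite left brace is solvable \cite{ESS}, so there is a surjective homomorphism $\chi\colon(Q,\circ)\to(\F_p,+)$ for some prime $p$. Let $W$ be an infinite $\F_p$-space. Let $g\in Q$ act on $N=W\oplus W$ by $(v,w)\mapsto(v,w+\chi(g)v)$, and put $A=N\rtimes Q$.

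Then $0\oplus W\subseteq\Ann(A)$ and $A/(0\oplus W)\cong W\times Q$. So $N\subseteq\Ann_2(A)$, and $A/\Ann_2(A)$ is finite. On the other hand, $Q=Q*Q$ implies by induction that $Q\subseteq\Gamma_n(A)$ for all $n$. Hence $\Gamma_{n+1}(A)$ contains $Q*N=0\oplus W$.
\end{proof}

The converse of Schur's theorem is proved in \cite{JKVV} when $(A,+)$ is finitely generated. For arbitrary groups, Hall \cite{Hall} showed that a finite commutator subgroup forces the second center to have finite index. This also fails for left braces, even with any higher annihilator in place of the second.

\begin{exa}
Let $E=\bigoplus_{j\geq1}\F_2$ and $q(x)=\sum_jx_{2j-1}x_{2j}$. The form $\gamma(x,y)=q(x+y)+q(x)+q(y)$ is non-degenerate. Let $Q=E(0,\gamma)$ with $Z=\F_2$. Then $\chi(x,z)=z+q(x)$ defines a homomorphism $(Q,\circ)\to\F_2$. Let $g\in Q$ act on $\F_3$ by $(-1)^{\chi(g)}$, and put $A=\F_3\rtimes Q$. Then $A$ is infinite and $A^{(2)}=\F_3\times(0\times\F_2)$ has order six.

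Suppose that $(c,g)\in\Ann(A)$. Then $\lambda_g=\id$ on $Q$ and $\chi(g)=0$, so $g=0$. Also $c=-c$, so $c=0$. Thus $\Ann_n(A)=0$ for all $n$.
\end{exa}

\section{Finite subgroups of structure groups}\label{sec:torsion}

Let $(X,r)$ be a solution and $G=G(X,r)$. The additive commutator subgroup $[G,G]_+$ is $\lambda$-invariant, so it is a subgroup of $(G,\circ)$. For finite $X$, it is shown in \cite[Theorem 6.5]{JKVV} that $(G,\circ)$ is torsion-free precisely when the injectivization of $(X,r)$ is involutive. The proof shows that both conditions are equivalent to $[G,G]_+=0$.

We prove that this subgroup accounts for all the torsion. The idea of taking the supremum of a finite orbit is familiar from proofs that Garside groups are torsion-free; see \cite{Dehornoy}.

\begin{thm}\label{thm:torsion}
Let $(X,r)$ be a solution, finite or infinite, and let $G=G(X,r)$. Every finite subgroup of $(G,\circ)$ is conjugate in $(G,\circ)$ to a subgroup of $[G,G]_+$.
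\end{thm}

\begin{proof}
Let $\pi\colon(G,+)\to L=(G,+)/[G,G]_+$ be the natural map. After abelianization, each relation in \eqref{eq:add} just identifies two generators. So $L$ is free abelian with basis $\Omega=\pi(\iota(X))$.

Each $\lambda_g$ induces an automorphism $\bar\lambda_g$ of $L$, and this automorphism permutes $\Omega$. Indeed, this is true for the generators $g=\iota(x)$ because $\sigma_x$ is bijective. Hence $(G,\circ)$ acts on the set $L$ by
\[g\cdot\pi(a)=\pi(g\circ a)=\pi(g)+\bar\lambda_g(\pi(a)).\]
Each element acts as a permutation of the coordinates followed by a translation. So the action commutes with taking the coordinatewise maximum of a non-empty finite set.

Let $H$ be a finite subgroup of $(G,\circ)$. It permutes the finite set $\pi(H)$, and therefore fixes its coordinatewise maximum. Write this maximum as $\pi(a)$ with $a\in G$. For $h\in H$ we get
\[\pi(a'\circ h\circ a)=a'\cdot(h\cdot\pi(a))=a'\cdot\pi(a)=0.\]
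Thus $a'\circ H\circ a\subseteq[G,G]_+$.
\end{proof}

\begin{cor}
Let $(X,r)$ be a finite solution, $G=G(X,r)$ and $T=[G,G]_+$.
\begin{enumerate}
\item $T$ is finite, and the maximal finite subgroups of $(G,\circ)$ are exactly the conjugates of $T$.
\item For a prime $p$, the group $(G,\circ)$ has an element of order $p$ if and only if $(G,+)$ has one, and this happens if and only if $p$ divides $|T|$.
\item The torsion elements of $(G,\circ)$ form a subgroup if and only if $T$ is an ideal of $G$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:add}, additive conjugation permutes the finite generating set $\iota(X)$. So the center of $(G,+)$ has finite index, and $T$ is finite by Schur's theorem. Since $(G,+)/T$ is torsion-free, $T$ is the set of torsion elements of $(G,+)$, as already observed in \cite[Proposition 2.6]{CJKVV}. Now (1) follows from Theorem~\ref{thm:torsion}, and (2) from (1) and Cauchy's theorem.

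If $T$ is an ideal then, by (1), it is the set of torsion elements of $(G,\circ)$. Conversely, suppose that the torsion elements form a subgroup. Any finite set of torsion elements lies in a finite conjugation-invariant one, because this subgroup is a periodic subgroup of $(G,\circ)$, and $(G,\circ)$ is finitely generated and abelian-by-finite \cite{LYZ,Soloviev}, so that its periodic subgroups are finite. The torsion subgroup is thus a finite normal subgroup containing $T$, and it equals $T$ by (1). Hence $T$ is normal in $(G,\circ)$, and it is an ideal.
\end{proof}

We close with two questions that our methods do not answer. Is the bound $d+1$ in Theorem~\ref{thm:upper} attained for every $d$? Can a perfect left brace of weight greater than one have a finitely generated multiplicative group? The braces of Theorem~\ref{thm:main} are finitely generated as braces, and we make no such claim about their groups.

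\end{document}
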